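\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The FST lattice and the mCH peakon lattice]{General solution of the Frobenius-Stickelberger-Thiele lattice and its equivalence with the modified Camassa-Holm peakon lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
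The Frobenius-Stickelberger-Thiele (FST) lattice of \cite{CHSZ} (Chang et al. Commun. Math. Phys. 377:387--419, 2020) is studied for arbitrary real nodes and arbitrary initial data. The Cauchy problem is solved by determinants, with the exact interval of existence, for both the infinite and the finite lattice. When the nodes do not separate the spectrum, the global solutions of the finite lattice are classified. In the second part it is proved that the finite FST lattice itself, and not only a negative flow attached to it, is the modified Camassa-Holm (mCH) peakon lattice in different coordinates. The change of variables involves nearest neighbours only and applies to every peakon configuration of the two-component mCH equation. Finally, the FST lattice and the mCH lattice with an even number of peakons are shown to be bi-Hamiltonian, and the negative FST flow is obtained in closed form.
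\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
If the measure of a family of orthogonal polynomials is multiplied by $\ee^{zt}$, the recurrence coefficients move according to the Toda lattice. The peakons of the Camassa-Holm equation are governed by the same moment problem, but with the exponent inversely proportional to $z$ \cite{BSS}. For this reason peakon systems are commonly regarded as negative flows of Toda-type lattices. The interlacing peakons of the two-component modified Camassa-Holm (2-mCH) equation and the Kac-van Moerbeke lattice form another such pair \cite{CHS}.

Thiele's interpolating continued fraction leads to a different family, the Frobenius-Stickelberger-Thiele (FST) polynomials of Spiridonov, Tsujimoto and Zhedanov \cite{STZ}. They depend on recurrence coefficients $d_k$ and on constants $e_k$, which we call nodes. Chang, Hu, Szmigielski and Zhedanov \cite{CHSZ} deformed their measure by $\ee^{zt}$ and obtained the FST lattice. For distinct positive nodes they found the solutions attached to positive measures on $\R_+$, and they mapped the modified Camassa-Holm (mCH) peakon lattice \cite{CS18} to a \emph{negative} flow of the finite FST lattice. They also noticed that, if all nodes coincide, the FST lattice turns into the interlacing 2-mCH peakon system. They considered this unexpected, because the FST lattice is a positive flow.

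We show that this coincidence needs no degeneration. For 2-mCH peakons with positions $x_j$ and arbitrary real masses $m_j,n_j$, put $h_j=m_j\ee^{x_j}$, $g_j=n_j\ee^{-x_j}$ and $h_0=0$. Then
\begin{equation}\label{eq:miura}
d_{2p-1}=h_{2p-2}+h_{2p-1},\qquad d_{2p}=-g_{2p-1}-g_{2p},\qquad e_j=m_jn_j
\end{equation}
solve the finite FST lattice, after a constant rescaling of time. For an even number of mCH peakons ($m_j=n_j\neq0$) the map is a diffeomorphism onto an explicit open set. We also complete the integration of the FST lattice: our solution formula requires no distinctness, positivity or genericity.

The paper is arranged as follows. In Section \ref{sec:poly} we realize the FST polynomials of even index as characteristic polynomials of an explicit matrix. In Section \ref{sec:inf} we use this matrix to find the general solution of the infinite lattice (Theorem \ref{th:inf}). Section \ref{sec:fin} contains a commutator Lax equation and the general solution for the finite lattice (Theorem \ref{th:fin}). There we also give a necessary and sufficient condition for global existence when the nodes do not separate the spectrum (Theorem \ref{th:global}), and deduce a converse to the construction of \cite{CHSZ}. The equivalence with the peakon lattice is Theorem \ref{th:equiv} in Section \ref{sec:peakon}. It yields a single formula for all 2-mCH multipeakons. Such formulae were known for interlacing peakons \cite{CHS} and for positive masses \cite{CS19}, where coinciding products $m_jn_j$ are treated by a limit. In Section \ref{sec:hier} we construct the FST hierarchy and its bi-Hamiltonian structure (Theorem \ref{th:biham}). For the peakons, one Poisson bracket and Liouville integrability were established in \cite{CS17,CS19}; we are not aware of an earlier second bracket.

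Several of our tools come from the theory of other lattices. The factorization method is that of Kostant and Symes \cite{Kostant,Symes}. Blow-up and completeness of real Toda flows were studied by Kodama and Ye \cite{KY} and by Gekhtman and Shapiro \cite{GS}, and Theorem \ref{th:global} is an FST counterpart of their results. The two brackets of Section \ref{sec:hier} are non-periodic versions of those of Veselov and Shabat for the dressing chain \cite{VS}, which are likewise written in terms of sums of neighbouring variables; see also \cite{FH}.

\subsection{Notations}
\begin{enumerate}
\item The nodes $e_1,e_2,\dots$ are arbitrary real constants, unless stated otherwise. A dot denotes $d/dt$, and a superscript $\circ$ denotes the value at $t=0$.
\item $\one$ is the column $(1,\dots,1)^\top$.
\item For a square matrix $Y$, we let $Y_+$ be the upper triangular matrix which agrees with $Y$ above the diagonal and satisfies $Y_+\one=0$. Then $Y_-=Y-Y_+$ is lower triangular, and $(Y_-)_{pp}=\sum_{q\geq p}Y_{pq}$.
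\item $X_{[p]}$ is the leading $p\times p$ block of a matrix $X$, and $v_{[p]}$ consists of the first $p$ entries of a vector $v$. The matrix $X_{[p]}(v)$ is $X_{[p]}$ with its last column replaced by $v_{[p]}$.
\end{enumerate}

\section{FST polynomials}\label{sec:poly}
Since no measure is assumed, we define the FST polynomials by their recurrence. Given real numbers $d_1,d_2,\dots$, let
\begin{equation}\label{eq:rec}
T_{k+1}(z)=d_{k+1}T_k(z)+(z+e_k)T_{k-1}(z),\qquad T_0=1,\quad T_1=d_1.
\end{equation}
The associated polynomials $T^{(1)}_k$ obey the same recurrence with $T^{(1)}_0=0$, $T^{(1)}_1=1$. By induction, $T_{2p}$ is monic of degree $p$ and $\deg T_{2p+1}\leq p$.

Fix $K\geq1$. We introduce a column $a$ and two rows $\beta,\gamma$ of length $K$,
\[
a_p=d_1+d_3+\dots+d_{2p-1},\qquad \beta_p=-d_{2p},\qquad \gamma_p=a_p\beta_p+e_{2p}-e_{2p-1},
\]
and the $K\times K$ matrix $M$ with entries
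\begin{equation}\label{eq:M}
M_{pq}=\begin{cases}a_p\beta_q,&p<q,\\ a_p\beta_p-e_{2p-1},&p=q,\\ \gamma_q,&p>q.\end{cases}
\end{equation}
It is a rank one perturbation of a triangular matrix in two ways:
\begin{equation}\label{eq:two}
M=a\beta+\Lambda=\one\gamma+\Upsilon.
\end{equation}
Here $\Lambda$ is lower triangular with $\Lambda_{pp}=-e_{2p-1}$, and $\Upsilon$ is upper triangular with $\Upsilon_{pp}=-e_{2p}$.

\begin{property}\label{pr:char}
We have
\[
T_{2K}(z)=\det(z-M),\qquad W(z):=\frac{T^{(1)}_{2K}(z)}{T_{2K}(z)}=\beta(M-z)^{-1}\one.
\]
\end{property}
\begin{proof}
Define a tridiagonal $2K\times2K$ matrix $J=J(z)$ by
\begin{align*}
(J\varphi)_{2p-1}&=(z+e_{2p-2})\varphi_{2p-2}+d_{2p-1}\varphi_{2p-1}-(z+e_{2p-1})\varphi_{2p},\\
(J\varphi)_{2p}&=\varphi_{2p-1}+d_{2p}\varphi_{2p}-\varphi_{2p+1},
\end{align*}
where $\varphi_0=\varphi_{2K+1}=0$. Since $J_{kk}=d_k$ and $J_{k,k+1}J_{k+1,k}=-(z+e_k)$, we have $\det J=T_{2K}$ and $(J^{-1})_{11}=W$.

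Put $v_q=\varphi_{2q}$. The even components of $J\varphi$ vanish exactly when $\varphi_{2p-1}=\sum_{q\geq p}\beta_qv_q$ for all $p$. In that case
\begin{align*}
\sum_{i=1}^p(J\varphi)_{2i-1}&=\sum_{q=1}^Ka_{\min(p,q)}\beta_qv_q+\sum_{q<p}(e_{2q}-e_{2q-1})v_q-(z+e_{2p-1})v_p\\
&=\big((M-z)v\big)_p.
\end{align*}
The block of $J$ in even rows and odd columns is unipotent, and we have just shown that its Schur complement is $M-z$ up to a unipotent factor. Hence $T_{2K}=\pm\det(z-M)$, and the sign is $+$ because both polynomials are monic. Finally, $J\varphi=(1,0,\dots,0)^\top$ gives $(M-z)v=\one$, and then $W=\varphi_1=\beta v$.
\end{proof}

We call $W$ the \emph{Weyl function} and the zeros of $T_{2K}$ the \emph{spectrum}. The next property is Thiele's algorithm.

\begin{property}\label{pr:unique}
If $T_{2K}(-e_k)\neq0$ for $1\leq k<2K$, then $T_{2K}$ and $T^{(1)}_{2K}$ determine $d_1,\dots,d_{2K}$.
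\end{property}
\begin{proof}
Let $S_k$ be the principal minor of $J$ with indices $k,\dots,2K$, and let $S_{2K+1}=1$. Then $S_1=T_{2K}$, $S_2=T^{(1)}_{2K}$, $S_{2K}=d_{2K}$, and
\[
S_k=d_kS_{k+1}+(z+e_k)S_{k+2},\qquad k<2K.
\]
The matrix $J(-e_k)$ is block triangular, so $S_{k+1}(-e_k)$ is a factor of $T_{2K}(-e_k)$ and is not zero. Thus $S_k$ and $S_{k+1}$ determine first $d_k$ and then $S_{k+2}$.
\end{proof}

\section{Infinite FST lattice}\label{sec:inf}
Put $a_0=0$ and $B_p=d_0+d_2+\dots+d_{2p}$. The infinite FST lattice of \cite[Section 3]{CHSZ} is the system
\begin{subequations}\label{eq:fst}
\begin{align}
\dot d_{2p-1}&=-B_{p-1}(a_p^2-a_{p-1}^2)+e_{2p-1}a_p-e_{2p-2}a_{p-1},\label{eq:fsta}\\
\dot d_{2p}&=a_p(B_p^2-B_{p-1}^2)+e_{2p-1}B_{p-1}-e_{2p}B_p,\label{eq:fstb}
\end{align}
\end{subequations}
for $p\geq1$. It contains no equation for $d_0$, which in \cite{CHSZ} is the total mass of the measure. We let $d_0(t)$ be any continuous function on an open interval $\mathcal I\ni0$. The first $2K$ equations then form a closed system.

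\begin{lemma}\label{lem:vector}
Let $b=B_K$, $N=M_-+b\diag(a_1,\dots,a_K)$ and $P=M-N$. Then $P$ is upper triangular,
\begin{equation}\label{eq:diag}
P\one=-ba,\qquad N_{pp}=a_pB_{p-1}-e_{2p-1},\qquad P_{pp}=-a_pB_p,
\end{equation}
and the first $2K$ equations \eqref{eq:fst} are equivalent to
\begin{equation}\label{eq:vector}
\dot a=-Na,\qquad \dot\beta=\beta N+b\gamma.
\end{equation}
\end{lemma}
\begin{proof}
The formulae \eqref{eq:diag} follow from $\sum_{q=p+1}^K\beta_q=B_p-b$. Since $N_{pq}=\gamma_q$ for $p>q$, and $\beta_p=B_{p-1}-B_p$, we find (with $(Na)_0=0$)
\begin{align*}
(Na)_p-(Na)_{p-1}&=N_{pp}a_p+(\gamma_{p-1}-N_{p-1,p-1})a_{p-1}\\
&=B_{p-1}(a_p^2-a_{p-1}^2)-e_{2p-1}a_p+e_{2p-2}a_{p-1},\\
(\beta N+b\gamma)_p&=\beta_pN_{pp}+\gamma_pB_p\\
&=a_p(B_{p-1}^2-B_p^2)-e_{2p-1}B_{p-1}+e_{2p}B_p.
\end{align*}
These are the right-hand sides of \eqref{eq:fst} with the opposite sign.
\end{proof}

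We state the key algebraic fact in a form which will also serve for the higher flows.

\begin{lemma}\label{lem:key}
Let $N(t)$ be any lower triangular matrix, $P(t)$ any upper triangular matrix and $b(t)$ any scalar such that $[N+P,M]=0$, $P\one=-ba$ and \eqref{eq:vector} hold. Then
\[
\dot\gamma=-\gamma P,\qquad \dot\Lambda=[\Lambda,N],\qquad \dot\Upsilon=[P,\Upsilon],\qquad \dot M=[P,M]+ba\gamma.
\]
\end{lemma}
\begin{proof}
Put $\Delta=\dot M-[M,N]-ba\gamma=\dot M-[P,M]-ba\gamma$. The first decomposition in \eqref{eq:two}, together with \eqref{eq:vector}, gives
\[
\Delta=\dot\Lambda-[\Lambda,N].
\]
This matrix is strictly lower triangular, because the diagonal of $\Lambda$ is constant. The second decomposition and $[P,\one\gamma]=-ba\gamma-\one\gamma P$ give
\[
\Delta=\one(\dot\gamma+\gamma P)+\big(\dot\Upsilon-[P,\Upsilon]\big),
\]
where the last term is strictly upper triangular. Comparison of the diagonals yields $\dot\gamma+\gamma P=0$. Hence $\Delta$ is also strictly upper triangular, so $\Delta=0$.
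\end{proof}

Given initial data, define a column $y$, a row $\xi$ and a matrix $X$ by
\begin{equation}\label{eq:lin}
\begin{aligned}
\dot y&=\Lambda^\circ y+d_0a^\circ,& y(0)&=\one,\\
\dot\xi&=\xi\Upsilon^\circ+d_0\gamma^\circ,& \xi(0)&=\beta^\circ,\\
\dot X&=\Lambda^\circ X+a^\circ\xi,\qquad& X(0)&=\mathrm{Id}.
\end{aligned}
\end{equation}
These are triangular linear equations with constant coefficients. They are solved on all of $\mathcal I$ by variation of constants, and the entries $y_p,\xi_q,X_{pq}$ do not depend on $K$. We set $\tau_{-1}=\tau_0=1$, $\sigma_{-1}=0$, $\sigma_0=d_0$ and
\begin{equation}\label{eq:tau}
\begin{aligned}
\tau_{2p-1}&=\det X_{[p]}(y),\qquad& \sigma_{2p-1}&=\det X_{[p]}(a^\circ),\\
\tau_{2p}&=\det X_{[p]},& \sigma_{2p}&=\det\begin{pmatrix}X_{[p]}&y_{[p]}\\ \xi_{[p]}&d_0\end{pmatrix}.
\end{aligned}
\end{equation}
Note that $\tau_k(0)=1$.

\begin{theorem}\label{th:inf}
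For arbitrary nodes, initial data and continuous $d_0$, the solution of the FST lattice \eqref{eq:fst} is
\begin{equation}\label{eq:sol}
d_k=\frac{\sigma_k}{\tau_k}-\frac{\sigma_{k-2}}{\tau_{k-2}},\qquad k\geq1.
\end{equation}
For every $K$, the maximal interval of existence of $(d_1,\dots,d_{2K})$ is the connected component of $0$ in $\{t\in\mathcal I:\tau_1\cdots\tau_{2K}\neq0\}$. On this interval, for $p\leq K$,
\begin{equation}\label{eq:logtau}
\frac{d}{dt}\ln\frac{\tau_{2p-1}}{\tau_{2p-2}}=a_pB_{p-1}-e_{2p-1},\qquad
\frac{d}{dt}\ln\frac{\tau_{2p}}{\tau_{2p-1}}=-a_pB_p.
\end{equation}
\end{theorem}
\begin{proof}
On the maximal interval of existence take $N,P,b$ from Lemma \ref{lem:vector} and solve
\[
\dot L=LN,\qquad \dot U=PU,\qquad L(0)=U(0)=\mathrm{Id}.
\]
Then $L$ is lower triangular, $U$ is upper triangular, and both have positive diagonals. By \eqref{eq:vector} and Lemma \ref{lem:key}, the quantities $La$, $\gamma U$, $L\Lambda L^{-1}$ and $U^{-1}\Upsilon U$ have zero derivative. Therefore
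\[
La=a^\circ,\qquad \gamma U=\gamma^\circ,\qquad L\Lambda=\Lambda^\circ L,\qquad \Upsilon U=U\Upsilon^\circ.
\]
Using \eqref{eq:two} and $d_0=\beta\one+b$, we obtain
\begin{align*}
(L\one)^{\cdot}&=L(M\one+ba)=L(\Lambda\one+d_0a)=\Lambda^\circ L\one+d_0a^\circ,\\
(\beta U)^{\cdot}&=(\beta M+b\gamma)U=(\beta\Upsilon+d_0\gamma)U=\beta U\Upsilon^\circ+d_0\gamma^\circ,\\
(LU)^{\cdot}&=LMU=\Lambda^\circ LU+a^\circ\beta U.
\end{align*}
By uniqueness for \eqref{eq:lin},
\begin{equation}\label{eq:LU}
y=L\one,\qquad \xi=\beta U,\qquad X=LU.
\end{equation}

For any column $v$ we have $X_{[p]}(Lv)=L_{[p]}U_{[p]}(v)$, and $U_{[p]}(v)$ is upper triangular with last diagonal entry $v_p$. Taking $v=\one$ and $v=a$ gives
\[
\tau_{2p-1}=\tau_{2p-2}L_{pp},\qquad \tau_{2p}=\tau_{2p-1}U_{pp},\qquad \sigma_{2p-1}=a_p\tau_{2p-1}.
\]
So the $\tau_k$ are positive, and \eqref{eq:logtau} follows from \eqref{eq:diag}. Moreover,
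\[
\frac{\sigma_{2p}}{\tau_{2p}}=d_0-\xi_{[p]}X_{[p]}^{-1}y_{[p]}=d_0-\beta_1-\dots-\beta_p=B_p,
\]
which completes the proof of \eqref{eq:sol}.

Finally, let $t_*\in\mathcal I$ be an endpoint of the maximal interval. If none of $\tau_1,\dots,\tau_{2K}$ vanished at $t_*$, the solution would stay bounded near $t_*$ by \eqref{eq:sol}. This contradicts maximality.
\end{proof}

In particular, the whole infinite lattice has a solution on an interval around $0$ if and only if no $\tau_k$ vanishes there.

\section{Finite FST lattice}\label{sec:fin}
The finite FST lattice \cite[Section 4]{CHSZ} consists of the equations \eqref{eq:fst} for $1\leq p\leq K$, with the closing condition
\[
B_K=0,\qquad\text{that is,}\qquad d_0=-d_2-d_4-\dots-d_{2K}=\beta\one.
\]
It is an autonomous polynomial system on $\R^{2K}$ and does not involve $e_{2K}$.

\subsection{The Cauchy problem}
The Lax equation in \cite{CHSZ} belongs to a generalized eigenvalue problem and is not a commutator equation. The matrix \eqref{eq:M} provides one.

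\begin{theorem}\label{th:fin}
The finite FST lattice implies $\dot M=[M_+,M]$. For arbitrary nodes and initial data, its solution is given by \eqref{eq:tau} and \eqref{eq:sol} with
\begin{equation}\label{eq:exp}
X=\exp(tM^\circ),\qquad y=X\one,\qquad \xi=\beta^\circ X,\qquad d_0=\beta^\circ X\one.
\end{equation}
The maximal interval of existence is the connected component of $0$ in $\{t\in\R:\tau_1\cdots\tau_{2K-2}\neq0\}$.
\end{theorem}
\begin{proof}
Now $b=0$, so Lemma \ref{lem:key} gives $\dot M=[M_+,M]=[M,M_-]$. In the notation of the previous proof it follows that $LM=M^\circ L$, $\beta=\beta^\circ L$ and $U\one=\one$. Hence $\dot X=LMU=M^\circ X$, and \eqref{eq:LU} turns into \eqref{eq:exp}. The functions \eqref{eq:exp} are defined for all $t$, so the last step of the previous proof applies at every finite endpoint. The factors $\tau_{2K-1}$ and $\tau_{2K}$ can be omitted, since both equal $\det X\neq0$.
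\end{proof}

\subsection{Global solutions}
We say that \emph{the nodes do not separate the spectrum} if, for each $k<2K$, the numbers $\operatorname{Re}\zeta+e_k$, with $\zeta$ in the spectrum, are all positive or all negative. The sign may depend on $k$. This is the case for positive nodes and a spectrum in the right half-plane, and thus in the setting of \cite{CHSZ}.

\begin{theorem}\label{th:global}
Suppose that the nodes do not separate the spectrum. The solution of the finite FST lattice exists for all $t\in\R$ if and only if its initial Weyl function has the form
\begin{equation}\label{eq:W}
W(z)=\sum_{i=1}^K\frac{b_i}{\zeta_i-z},
\end{equation}
where $\zeta_1<\dots<\zeta_K$ are real and the $b_i$ are all positive or all negative.
\end{theorem}

For the proof we convert the $\tau_k$ into Hankel determinants. Let $D=d/dt$, and let $\mathscr E$ be the space of real solutions of $T_{2K}(D)f=0$. Under our hypothesis $D+e_k$ is invertible on $\mathscr E$ for $k<2K$. Define $f_k\in\mathscr E$ by
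\[
f_0=\beta^\circ\exp(tM^\circ)\one,\qquad (D+e_k)f_k=f_{k-1},
\]
and write $\mathcal H_l[f]=(D^{i+j}f)_{i,j=0}^{l-1}$. By Property \ref{pr:char}, both $f_0$ and the initial Weyl function are generating functions of the numbers $\beta^\circ(M^\circ)^j\one$. Thus \eqref{eq:W} is equivalent to $f_0=\sum_ib_i\ee^{\zeta_it}$.

\begin{lemma}\label{lem:hankel}
For $1\leq k<2K$ there is a constant $c_k\neq0$ such that $\tau_k=c_k\det\mathcal H_{\lceil k/2\rceil}[f_k]$.
\end{lemma}
\begin{proof}
The entries of \eqref{eq:exp} lie in $\mathscr E$ by the Cayley-Hamilton theorem, and they satisfy \eqref{eq:lin} by \eqref{eq:two}. Put $r(z)=(z-\Lambda^\circ)^{-1}a^\circ$ and $s(z)=\gamma^\circ(z-\Upsilon^\circ)^{-1}$. Solving \eqref{eq:lin} within $\mathscr E$, we get
\[
y_i=r_i(D)f_0,\qquad \xi_j=s_j(D)f_0,\qquad X_{ij}=r_i(D)s_j(D)f_0
\]
for $i\leq K$ and $j<K$. By triangularity, $r_1,\dots,r_p$ are polynomials of degree less than $p$ divided by $\prod_{i\leq p}(z+e_{2i-1})$. Likewise, $s_1,\dots,s_p$ are polynomials of degree less than $p$ divided by $\prod_{j\leq p}(z+e_{2j})$. Hence $X_{[p]}=C\,\mathcal H_p[f_{2p}]\,C'$ for $p<K$, with constant matrices $C,C'$.

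The functions $s_1,\dots,s_{p-1},1$ are polynomials of degree less than $p$ divided by $\prod_{j<p}(z+e_{2j})$. In the same way, then, $X_{[p]}(y)=C\,\mathcal H_p[f_{2p-1}]\,C''$ for $p\leq K$. The constants $c_k$ are not zero because $\tau_k(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
If \eqref{eq:W} holds, then
\begin{equation}\label{eq:weights}
f_k=\sum_{i=1}^K\frac{b_i\,\ee^{\zeta_it}}{(\zeta_i+e_1)\cdots(\zeta_i+e_k)},
\end{equation}
and for fixed $k$ all terms have the same sign. So $\mathcal H_l[f_k]$ is definite for $l\leq K$, and the solution is global by Lemma \ref{lem:hankel} and Theorem \ref{th:fin}.

Conversely, let the solution be global, so that no $\tau_k$ has a real zero. We prove by induction on $k<2K$ that $\mathcal H_{\lceil k/2\rceil}[f_k](t)$ is definite for every $t$. Its sign is then independent of $t$ by continuity. For $k=1$ this says that $\tau_1\neq0$.

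Assume the claim for $k-1$ and put $l=\lceil(k-1)/2\rceil$. According to the sign of $\operatorname{Re}\zeta+e_k$, the inverse of $D+e_k$ on $\mathscr E$ sends $f$ to
\[
\int_0^\infty\ee^{-e_k\theta}f(t-\theta)\,d\theta\qquad\text{or}\qquad-\int_0^\infty\ee^{e_k\theta}f(t+\theta)\,d\theta.
\]
Applying it to the entries of $\mathcal H_l[f_{k-1}]$, we see that $\mathcal H_l[f_k]$ is definite for every $t$. This settles the case of even $k$.

Let $k=2l+1$. Choose the sign in $f=\pm f_k$ so that $\mathcal H_l[f]$ is positive definite, and put $\delta_j=\det\mathcal H_j[f]$, $\delta_0=1$. By Lemma \ref{lem:hankel}, $\delta_{l+1}$ has no real zero. Suppose that it is negative. The Jacobi determinant identity
\[
\delta_l\ddot\delta_l-\dot\delta_l^{\,2}=\delta_{l+1}\delta_{l-1}
\]
then shows that $\ln\delta_l$ is strictly concave on $\R$. With $\kappa=\dot\delta_l(0)/\delta_l(0)$, the positive function $\ee^{-\kappa t}\delta_l(t)$ decays exponentially in both directions. It is also an exponential polynomial, so it solves a linear differential equation with constant coefficients. Its Fourier transform is therefore continuous and zero outside a finite set, hence zero. This is a contradiction. Thus $\delta_{l+1}>0$, so $\mathcal H_{l+1}[f]$ is positive definite and the induction is complete.

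For $k=2K-1$ we learn that $\langle\phi,\psi\rangle=\big(\phi(D)\psi(D)f_{2K-1}\big)(0)$ is a definite form on $\R[z]/(T_{2K})$. Multiplication by $z$ is symmetric for this form, so its minimal polynomial $T_{2K}$ has real simple zeros $\zeta_i$. Hence $f_0=\sum_ib_i\ee^{\zeta_it}$ for some real $b_i$, and \eqref{eq:weights} holds. The coefficients of $f_{2K-1}$ are the values $\langle\phi,\phi\rangle$ at the Lagrange polynomials of the $\zeta_i$, so they have one strict sign. Since the nodes do not separate the spectrum, the same is true of the $b_i$.
\end{proof}

Let $\mathscr S$ be the set of all $d\in\R^{2K}$ whose Weyl function is \eqref{eq:W} with $0<\zeta_1<\dots<\zeta_K$ and all $b_i>0$.

\begin{corollary}\label{cor:converse}
Let the nodes be positive and distinct. The solutions constructed in \cite[Theorem 4.4]{CHSZ} from positive measures fill exactly the set $\mathscr S$. Up to the symmetry $d\mapsto-d$, they are the only global solutions with spectrum in the right half-plane.
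\end{corollary}
\begin{proof}
The solution attached to the measure $\sum_ib_i\ee^{\zeta_it}\delta_{\zeta_i}$ has $d_0=\sum_ib_i\ee^{\zeta_it}$ \cite[Lemma 4.1]{CHSZ}. By \eqref{eq:exp}, its Weyl function at time $t$ is $\sum_ib_i\ee^{\zeta_it}/(\zeta_i-z)$. A Weyl function with $K$ positive poles determines $T_{2K}$ and $T^{(1)}_{2K}$, and hence $d$ by Property \ref{pr:unique}. This proves the first statement. The second follows from Theorem \ref{th:global}, because $d\mapsto-d$ preserves \eqref{eq:fst} and $M$, and changes the sign of $W$.
\end{proof}

\begin{remark}
Theorem \ref{th:global} needs some condition on the nodes. For example, if all $b_i>0$, no $-e_k$ is in the spectrum and $\zeta_1<-e_1<\zeta_K$, then $f_1$ changes sign and the solution blows up. For nodes which separate the spectrum, Theorem \ref{th:fin} still gives the exact interval of existence, but we do not have a spectral description of the global solutions.
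\end{remark}

\section{mCH peakon lattice vs finite FST lattice}\label{sec:peakon}
The 2-mCH equation, with time denoted by $s$, is
\[
m_s+(Qm)_x=0,\qquad n_s+(Qn)_x=0,\qquad Q=(u-u_x)(v+v_x),
\]
where $m=u-u_{xx}$ and $n=v-v_{xx}$. For $u=v$ it is the mCH equation. Its conservative peakons are $u=\sum_jm_j\ee^{-|x-x_j|}$, $v=\sum_jn_j\ee^{-|x-x_j|}$, where the masses are constant and $dx_j/ds$ is the mean of the two one-sided limits of $Q$ at $x_j$ \cite{CS18,CS19}. Put
\[
h_j=m_j\ee^{x_j},\qquad g_j=n_j\ee^{-x_j},\qquad H_j=\sum_{i\leq j}h_i,\qquad G_j=\sum_{i>j}g_i.
\]
For ordered positions, $Q=4H_jG_j$ between $x_j$ and $x_{j+1}$, so that
\begin{equation}\label{eq:peakon}
\frac{dx_j}{ds}=2\,(H_{j-1}G_{j-1}+H_jG_j).
\end{equation}
We call \eqref{eq:peakon} the \emph{peakon lattice} and consider it for all real positions. It describes a solution of the partial differential equation as long as $x_1<x_2<\cdots$; collisions are not discussed here.

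We allow all real masses, including zero. A peakon with $m_j=n_j=0$ does not affect the others. By appending one if necessary, we may assume that there are $2K$ peakons.

\subsection{The equivalence}

\begin{theorem}\label{th:equiv}
Let $m_j,n_j$, $1\leq j\leq 2K$, be real numbers, and put $e_j=m_jn_j$ and $t=-2s$.
\begin{enumerate}
\item The map \eqref{eq:miura} sends every solution of the peakon lattice \eqref{eq:peakon} to a solution of the finite FST lattice.
\item Let $\mu_k=m_k$ for odd $k$ and $\mu_k=-n_k$ for even $k$, and suppose that all $\mu_k\neq0$. Then \eqref{eq:miura} is a real analytic diffeomorphism of $\R^{2K}$ onto
\[
\Omega=\big\{d\in\R^{2K}:\ \mu_kT_k(0)T_{k-1}(0)>0\ \text{ for } 1\leq k\leq2K\big\},
\]
with inverse
\begin{equation}\label{eq:inverse}
x_k=(-1)^{k-1}\ln\frac{T_k(0)}{\mu_kT_{k-1}(0)}.
\end{equation}
\end{enumerate}
In particular, the mCH peakon lattice with nonzero masses $m_1,\dots,m_{2K}$ is the finite FST lattice with nodes $e_k=m_k^2$, restricted to $\Omega$.
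\end{theorem}
\begin{proof}
Under \eqref{eq:miura} we have $a_p=H_{2p-1}$ and $B_p=G_{2p}$. Put $\omega_j=H_{j-1}G_{j-1}+H_jG_j$, so that $\dot h_j=-h_j\omega_j$ and $\dot g_j=g_j\omega_j$. Since $H_j-H_{j-1}=h_j$, $G_{j-1}-G_j=g_j$ and $g_jh_j=e_j$, each of these products has two expressions:
\begin{align*}
h_j\omega_j&=G_j(H_j^2-H_{j-1}^2)+e_jH_{j-1}=G_{j-1}(H_j^2-H_{j-1}^2)-e_jH_j,\\
g_j\omega_j&=H_j(G_{j-1}^2-G_j^2)-e_jG_{j-1}=H_{j-1}(G_{j-1}^2-G_j^2)+e_jG_j.
\end{align*}
In each sum in \eqref{eq:miura} we use the first expression for the term with the smaller index, and the second for the other term. With $H_{-1}=0$ this gives
\begin{align*}
-\dot d_{2p-1}&=G_{2p-2}(H_{2p-1}^2-H_{2p-3}^2)+e_{2p-2}H_{2p-3}-e_{2p-1}H_{2p-1},\\
-\dot d_{2p}&=H_{2p-1}(G_{2p-2}^2-G_{2p}^2)-e_{2p-1}G_{2p-2}+e_{2p}G_{2p},
\end{align*}
which is \eqref{eq:fst}.

For the second statement put $\rho_k=\mu_k\exp\big((-1)^{k-1}x_k\big)$. Thus $\rho_k=h_k$ for odd $k$ and $\rho_k=-g_k$ for even $k$, and $x\mapsto\rho$ is a diffeomorphism onto the orthant $\{\mu_k\rho_k>0\text{ for all }k\}$. The map \eqref{eq:miura} reads
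\[
\rho_1=d_1,\qquad \rho_{k+1}=d_{k+1}+\frac{e_k}{\rho_k}.
\]
By \eqref{eq:rec} at $z=0$, this is equivalent to $T_k(0)=\rho_1\cdots\rho_k$ for all $k$. Both the description of the image and \eqref{eq:inverse} follow.
\end{proof}

\begin{remark}
If $d_k$ solves \eqref{eq:fst}, then $\exp\big((-1)^{k-1}ct\big)d_k$ solves it with nodes $e_k+c$. For interlacing peakons we have $m_{2p}=n_{2p-1}=0$, so all $e_k=0$. Together with this shift, Theorem \ref{th:equiv} therefore contains the degenerate case $e_k=c$ of \cite[Section 7]{CHSZ}.

The shift also shows how general the peakon description is. Take any nodes, and any initial data for which no $T_k$ is the zero polynomial. For large $c$ we have $e_k+c>0$ and $T_k(c)\neq0$. The shifted solution then comes, near $t=0$, from the mCH peakon lattice with masses $\pm\sqrt{e_k+c}$, for suitable signs.
\end{remark}

\subsection{Positive mCH peakons}
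We now identify the set $\Omega$ in the setting of \cite{CHSZ}. The peakon spectral problem is
\begin{equation}\label{eq:string}
\begin{pmatrix}q_k\\p_k\end{pmatrix}=\Theta_k\begin{pmatrix}q_{k-1}\\p_{k-1}\end{pmatrix},\qquad
\Theta_k=\begin{pmatrix}1&h_k\\-\lambda g_k&1\end{pmatrix}.
\end{equation}
Its Weyl function is $w(\lambda)=\Pi_{12}/\Pi_{22}$, where $\Pi=\Theta_{2K}\cdots\Theta_1$. We use the following known result.

\begin{theorem}[{\cite[Theorems 3.1 and 4.20]{CS18}}]\label{th:CS}
Let $m_1,\dots,m_{2K}$ be positive and distinct. As $g_j,h_j$ range over the positive numbers with $g_jh_j=m_j^2$, the function $w$ ranges exactly over the functions $\sum_{i=1}^Kw_i/(\lambda_i-\lambda)$ with $0<\lambda_1<\dots<\lambda_K$ and all $w_i>0$.
\end{theorem}

\begin{corollary}\label{cor:pure}
Let the nodes be positive and distinct, and let $m_k=n_k=\sqrt{e_k}$. Then $\Omega=\mathscr S$. Thus \eqref{eq:inverse} is a bijection from the FST solutions of \cite{CHSZ} onto the solutions of the mCH peakon lattice with these masses.
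\end{corollary}
\begin{proof}
Every solution of \eqref{eq:string} satisfies
\begin{align*}
q_{k+1}&=(h_k+h_{k+1})p_k+(1+\lambda e_k)q_{k-1},\\
p_{k+1}&=-\lambda(g_k+g_{k+1})q_k+(1+\lambda e_k)p_{k-1}.
\end{align*}
For $\lambda=1/z$, the sequence $p_0,\,q_1,\,zp_2,\,zq_3,\,z^2p_4,\dots$ therefore obeys the recurrence in \eqref{eq:rec}. The initial values $(q_0,p_0)=(0,1)$ and $(1,0)$ produce $T_k$ and $T^{(1)}_k$ respectively. Hence $W(z)=\Pi_{21}/\Pi_{22}$.

Consider the mirror configuration $\check h_j=g_{2K+1-j}$, $\check g_j=h_{2K+1-j}$. With $C=\diag(1,-\lambda)$ we have $\check\Theta_{2K+1-j}=C\Theta_j^\top C^{-1}$, and so $\check\Pi=C\Pi^\top C^{-1}$. Consequently
\begin{equation}\label{eq:recip}
W(z)=-\frac1z\,\check w\Big(\frac1z\Big).
\end{equation}
This transformation sends $w_i/(\lambda_i-\lambda)$ to $(w_i/\lambda_i)/(\lambda_i^{-1}-z)$. Theorem \ref{th:CS}, applied to the mirror configuration, now gives $\Omega=\mathscr S$. The rest follows from Theorem \ref{th:equiv} and Corollary \ref{cor:converse}.
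\end{proof}

\begin{remark}
Formula \eqref{eq:recip} reconciles Theorem \ref{th:equiv} with \cite[Section 6]{CHSZ}. The map used there keeps the spectral variable and has nodes $m_{2K+1-k}^{-2}$, so it produces a negative flow. The map \eqref{eq:miura} inverts the spectral variable together with the nodes. This is why it produces the positive flow, and why it survives when masses vanish.
\end{remark}

\subsection{Arbitrary 2-mCH multipeakons}
When some $\mu_k=0$, the map \eqref{eq:miura} may lose information. We recover the positions by applying the map twice. Let $\tau_k$ be the functions of Theorem \ref{th:fin} for the image of the initial configuration. Let $\tilde\tau_k$ be the same functions for the configuration with one massless peakon added at each end, in which the $j$-th peakon has label $j+1$.

\begin{corollary}\label{cor:all}
For arbitrary real masses and initial positions, the solution of \eqref{eq:peakon} is given, throughout its interval of existence, by
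\[
x_j(s)=x_j(0)+(-1)^j\ln\frac{\tau_j\,\tilde\tau_j}{\tau_{j-1}\,\tilde\tau_{j+1}}\bigg|_{t=-2s}.
\]
\end{corollary}
\begin{proof}
Expanding $e_j=(H_j-H_{j-1})(G_{j-1}-G_j)$, we get
\[
\dot x_j=-\omega_j=-H_{j-1}G_j-(H_jG_{j-1}-e_j).
\]
By Theorem \ref{th:equiv} and \eqref{eq:logtau}, the derivative of $\ln(\tau_j/\tau_{j-1})$ is $-H_{j-1}G_j$ for even $j$ and $H_jG_{j-1}-e_j$ for odd $j$. For $\ln(\tilde\tau_{j+1}/\tilde\tau_j)$ the two cases are interchanged. It remains to integrate from $0$, where all $\tau_k$ and $\tilde\tau_k$ equal $1$.
\end{proof}

The formula covers overlapping, interlacing and non-interlacing configurations, with masses of either sign. For massless peakons it gives the characteristic curves of $Q$. The use of massless peakons to obtain characteristics appears, for other equations, in \cite{LS}.

\section{FST hierarchy}\label{sec:hier}
Define two skew-symmetric brackets on $\R^{2K}$ by setting, for $k<l$,
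\begin{equation}\label{eq:brackets}
\{d_k,d_l\}_0=-\delta_{l,k+1},\qquad \{d_k,d_l\}_1=(-1)^{k+l}d_kd_l-e_k\delta_{l,k+1}.
\end{equation}
The first is canonical in the variables $a,\beta$: we have $\{a_p,\beta_q\}_0=\delta_{pq}$ and $\{a_p,a_q\}_0=\{\beta_p,\beta_q\}_0=0$. Put $I_j=\frac1j\tr M^j$ for $j\geq1$, and put $I_0=\ln|\det M|$ where $\det M\neq0$. For $j\geq-1$, the \emph{$j$-th FST flow} is
\begin{equation}\label{eq:flow}
\dot d_k=-\{d_k,I_{j+1}\}_0.
\end{equation}

\subsection{Lax form and bi-Hamiltonian structure}

\begin{theorem}\label{th:hier}
The $j$-th FST flow reads
\[
\dot a=-(M^j)_-\,a,\qquad \dot\beta=\beta\,(M^j)_-.
\]
For $j=1$ it is the finite FST lattice. It implies
\[
\dot M=[(M^j)_+,M],\qquad \dot W(z)=\beta(M-z)^{-1}M^j\one.
\]
In particular, if $W$ has the form \eqref{eq:W}, then $\dot\zeta_i=0$ and $\dot b_i=\zeta_i^{\,j}b_i$.
\end{theorem}
\begin{proof}
Let $Y=M^j$. The differential of $I_{j+1}$ is $\tr(Y\,dM)$, and $M_{pq}-a_{\min(p,q)}\beta_q$ is constant. Hence
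\begin{align*}
\frac{\partial I_{j+1}}{\partial\beta_p}&=\sum_{q\leq p}Y_{pq}a_q+a_p\sum_{q>p}Y_{pq}=(Y_-a)_p,\\
\frac{\partial I_{j+1}}{\partial a_p}&=\sum_{q\geq p}\beta_qY_{qp}+\beta_p\sum_{q>p}Y_{pq}=(\beta Y_-)_p.
\end{align*}
This gives the equations for $a$ and $\beta$, and the case $j=1$ is Lemma \ref{lem:vector}. Lemma \ref{lem:key} with $N=Y_-$, $P=Y_+$, $b=0$ gives $\dot M=[Y_+,M]=[M,Y_-]$. With $R=(M-z)^{-1}$ we conclude that
\[
\dot W=\beta Y_-R\one+\beta[R,Y_-]\one=\beta RY_-\one=\beta RY\one.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:biham}
For arbitrary nodes, \eqref{eq:brackets} are compatible Poisson brackets, and
\begin{equation}\label{eq:lenard}
\{\,\cdot\,,I_j\}_1=-\{\,\cdot\,,I_{j+1}\}_0,\qquad j\geq1.
\end{equation}
The functions $I_1,\dots,I_K$ are functionally independent and in involution for both brackets. Thus the finite FST lattice,
\[
\dot d_k=\{d_k,I_1\}_1=-\{d_k,I_2\}_0,
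\]
is bi-Hamiltonian and Liouville integrable. The same holds for the peakon lattice whenever all $\mu_k\neq0$.
\end{theorem}
\begin{proof}
Fix $c\in\R$, and choose masses with $m_kn_k=e_k+c$ and all $\mu_k\neq0$. On the space of positions consider the constant Poisson bracket with $\{x_i,x_j\}=1$ for $i<j$. By \eqref{eq:miura}, $d_k$ is a sum of multiples of $\exp\big((-1)^{k-1}x_i\big)$ with $i=k-1,k$. For $k<l$, each index occurring in $d_k$ is smaller than each index occurring in $d_l$, with one exception. If $l=k+1$, both contain a term with index $k$, and the product of these two terms is $-g_kh_k$. Therefore
\[
\{d_k,d_l\}=(-1)^{k+l}\big(d_kd_l+(e_k+c)\delta_{l,k+1}\big)=\{d_k,d_l\}_1+c\{d_k,d_l\}_0.
\]
By Theorem \ref{th:equiv}, the right-hand side satisfies the Jacobi identity on a nonempty open set. Being polynomial, it does so everywhere. Since $c$ is arbitrary, the two brackets are Poisson and compatible.

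Apply the proof of Theorem \ref{th:equiv} with the nodes $e_k+c$. It shows that $T_{2K}(c)$ is a constant multiple of $\exp(x_1-x_2+\dots-x_{2K})$. The bracket of every $x_j$ with $x_1-x_2+\dots-x_{2K}$ equals $-1$. Hence
\[
\{d_k,T_{2K}(c)\}_1+c\{d_k,T_{2K}(c)\}_0=(-1)^kd_kT_{2K}(c),
\]
again on an open set and so everywhere. For large $c$, Property \ref{pr:char} gives $\ln T_{2K}(c)=K\ln c-\sum_{j\geq1}I_jc^{-j}$. Dividing the last display by $T_{2K}(c)$ and comparing the coefficients of $c^{-j}$, we obtain the Lenard-Magri relations \eqref{eq:lenard}.

By Theorem \ref{th:hier} every flow \eqref{eq:flow} preserves every $I_i$. So $\{I_i,I_j\}_0=0$, and then $\{I_i,I_j\}_1=0$ by \eqref{eq:lenard}.

It remains to prove independence. By \eqref{eq:rec}, $T_{2K}$ is the sum of all products obtained from $d_1\cdots d_{2K}$ by replacing some disjoint pairs $d_kd_{k+1}$ with $z+e_k$. The coefficient of $z^{K-j}$ thus consists of square-free monomials of degree at most $2j$, and its leading monomial in the graded lexicographic order is $d_1\cdots d_{2j}$. These monomials are multiplicatively independent for $1\leq j\leq K$, so the coefficients are algebraically independent. By Newton's identities so are $I_1,\dots,I_K$. By the Jacobian criterion, their differentials are independent on a dense open set.

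The statement about peakons follows from Theorem \ref{th:equiv}.
\end{proof}

\begin{remark}
In peakon variables, $\{\,,\}_1$ is, up to sign, the bracket of \cite{CS17,CS19}, and $I_1=\sum_{i<j}h_ig_j$. The second bracket has the Darboux coordinates $H_{2p-1}$ and $g_{2p-1}+g_{2p}$. It is remarked in \cite{CS19} that it is unclear which Hamiltonian structures of the smooth equation have limits in the peakon sector. Theorem \ref{th:biham} shows that this sector carries a bi-Hamiltonian structure, although we have not derived it as such a limit.
\end{remark}

\subsection{The negative flow and the degenerate case}
In \cite{CHSZ} the negative flow is specified only through the evolution of the spectral measure. Since $|\det M|=|T_{2K}(0)|$, Theorem \ref{th:hier} with $j=-1$ gives its equations of motion.

\begin{corollary}
The negative FST flow, for which $\dot b_i=b_i/\zeta_i$, is
\[
\dot d_k=\Big(\frac{\partial}{\partial d_{k+1}}-\frac{\partial}{\partial d_{k-1}}\Big)\ln|T_{2K}(0)|,\qquad 1\leq k\leq2K,
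\]
where the derivatives with respect to $d_0$ and $d_{2K+1}$ are omitted.
\end{corollary}

If all nodes vanish, then $T_{2K}(0)=d_1\cdots d_{2K}$. In terms of $v_k=-1/(d_kd_{k+1})$, with $v_0=v_{2K}=0$, the flow becomes $\dot d_k=d_k(v_{k-1}-v_k)$. Hence
\[
\dot v_k=v_k(v_{k+1}-v_{k-1}),\qquad 1\leq k\leq 2K-1,
\]
which is the finite Kac-van Moerbeke lattice. This makes precise the connection suggested in \cite[Section 7]{CHSZ}. The interlacing peakon lattice and the Kac-van Moerbeke lattice, which were paired in \cite{CHS}, arise from the flows $j=1$ and $j=-1$ of the FST hierarchy with zero nodes.

\end{document}
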